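\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Ly}{\Omega_{\mathrm{Ly}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Leb}{Leb}

\title[The Lyapunov spectrum of RCGDMSs by counting]{The Lyapunov spectrum of random graph directed Markov systems by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C45, 37D35, 37H12}
\thanks{{\it Keywords}: Lyapunov spectrum, random dynamical systems, countable Markov shift, Moran set}

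\begin{document}

\begin{abstract}
We give a short proof of Arima's theorem, which expresses the Lyapunov spectrum of a random conformal graph directed Markov system with countably many edges through the Legendre transform of the relative topological pressure. The proof counts words and places a Moran set in each level set. Its only input from ergodic theory is Kingman's theorem. It needs no transfer operators, conformal measures, finite subsystems or smoothness of the pressure.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a conformal expanding map of a subset of $\R^d$. The rate at which $T$ separates the orbits near a point $x$ is the Lyapunov exponent
\[
\chi(x):=\lim_{n\to\infty}\frac1n\log|(T^n)'(x)|.
\]
An ergodic measure sees only one value of $\chi$, but other values may be taken on sets of positive dimension. The Lyapunov spectrum $\beta\mapsto\dim_H\{\chi=\beta\}$ records the sizes of these sets. It goes back to Eckmann and Procaccia \cite{EP}. Weiss \cite{W} determined it for maps with finitely many branches. The Gauss map, which has infinitely many, was treated by Pollicott and Weiss \cite{PW} and by Kesseb\"ohmer and Stratmann \cite{KS}. Arima \cite{A} then determined the spectrum for the random conformal graph directed Markov systems of Roy and Urba\'nski \cite{RU}. In this paper we prove Arima's theorem by an elementary argument.

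\subsection{The statement of the main theorem}

Consider a directed graph with a finite vertex set $V$ and a countable edge set $E$, where the edge $e$ runs from $i(e)$ to $t(e)$. Put $A_{e,e'}=1$ if $t(e)=i(e')$ and $A_{e,e'}=0$ otherwise, and let $E_A^\infty$ be the space of infinite paths $\tau=\tau_0\tau_1\cdots$. As in \cite{A}, this space is always assumed to be finitely primitive. Let $\theta$ be an invertible, bimeasurable, ergodic, measure-preserving map of a complete probability space $(\Omega,\mathcal F,\PP)$.

A random conformal graph directed Markov system (RCGDMS) $\Phi$ consists of compact sets $X_v\subset\R^d$ and conformal contractions $\phi_{e,\omega}:X_{t(e)}\to X_{i(e)}$. Section \ref{sec:geom} gives the full definition, together with those of normality and of the random boundary separation condition (RBSC). The system has coding maps $\pi_\omega$ and limit sets $J_\omega:=\pi_\omega(E_A^\infty)$. Under RBSC, the inverse branches $\phi_{e,\omega}^{-1}$ combine into a map $T_\omega:J_\omega\to J_{\theta\omega}$. We write $T_\omega^n:=T_{\theta^{n-1}\omega}\circ\cdots\circ T_\omega$ and
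\[
L_\omega(\beta):=\Big\{x\in J_\omega:\lim_{n\to\infty}\frac1n\log|(T^n_\omega)'(x)|=\beta\Big\}\qquad(\beta\in\R).
\]

Let $\zeta(\tau,\omega):=-\log|T_\omega'(\pi_\omega(\tau))|$. Let $\Fin$ be the half-line of those $s$ for which $s\zeta$ is summable, and put $s_\infty:=\inf\Fin$. We denote by $p(s)$ the relative topological pressure of $s\zeta$, with $p(s)=\infty$ outside $\Fin$ (Definition \ref{def:p}). This function is convex, and we set
\begin{gather*}
p'(s_\infty):=\lim_{s\downarrow s_\infty}p'_-(s),\qquad p'(+\infty):=\lim_{s\to\infty}p'_+(s),\\
p^*(\beta):=\inf\{p(s)+\beta s:s\in\R\}.
\end{gather*}
The system is cofinitely regular if $p(s_\infty)=\infty$. We allow $E$ to be finite; then $s_\infty=-\infty$ and this condition is void.

\begin{thm}[{\cite[Theorem 1.1]{A}}]\label{thm:main}
Let $\Phi$ be a cofinitely regular normal RCGDMS satisfying RBSC. There is a set $\Ly\subset\Omega$ with $\PP(\Ly)=1$ such that every $\omega\in\Ly$ has the following properties.
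\begin{enumerate}
\item If $\beta\in(-p'(+\infty),-p'(s_\infty))$, then $\dim_HL_\omega(\beta)=p^*(\beta)/\beta$.
\item If $\beta\notin[-p'(+\infty),-p'(s_\infty)]$, then $L_\omega(\beta)=\emptyset$.
\end{enumerate}
\end{thm}

Random multifractal spectra over finite alphabets are studied in \cite{MSU,Y,Fan,BRS}, among other works. For Theorem \ref{thm:main}, the only earlier proof that we know is the one in \cite{A}. It rests on the thermodynamic formalism of random countable Markov shifts \cite{DKS,S}. Its lower bound approximates $\Phi$ by finite subsystems, for which it imports the multifractal theorem and the analyticity of the pressure from \cite{MSU}. Its upper bound uses conformal measures constructed along each orbit of $\theta$ by Prohorov's theorem.

Two observations let us avoid all of this. First, the partition function of a time interval $[m,n)$ is, up to a constant, squeezed between quotients of partition functions that start at time $0$. Kingman's theorem therefore determines its logarithm up to $o(n)$, on one set of full measure, and the rest of the proof is deterministic. Second, we only use words whose contraction rate is close to $\beta$. There are finitely many of each length and their cylinders have nearly equal sizes, so the infinite alphabet causes no difficulty.

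The method of counting words and concatenating them into a Moran set is classical \cite{FF,FLW}. The closest model is Feng's scheme for local dimensions \cite[Section 2]{F}. Like that scheme, we count at points of differentiability, mix two slopes at a corner, and use blocks whose lengths are a slowly vanishing fraction of the elapsed time. Lemma \ref{lem:diff} is the tilting argument of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}; see \cite{MVX} for the relation between large deviations and multifractal spectra. Obtaining convexity by concatenation is an idea of Lanford \cite{L}. The distortion and volume estimates follow \cite{MU}, and the treatment of a fiber as a non-autonomous system follows \cite{RGU}. Our contribution is to fit these ideas to random systems with infinitely many edges. No result of \cite{A} is used.

\subsection{Plan of the paper}

Section \ref{sec:shift} is symbolic: it estimates partition functions and counts the words with a given Birkhoff average. Section \ref{sec:geom} defines RCGDMSs and estimates the sizes of their cylinders. Section \ref{sec:mf} proves the two dimension bounds and Theorem \ref{thm:main}.

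\section{Random countable Markov shifts}\label{sec:shift}

\subsection{Preliminaries}

We write $E_A^n$ for the set of admissible words of length $n\ge1$, $|w|$ for the length of $w$, $[w]\subset E_A^\infty$ for its cylinder, $\sigma$ for the shift, and $\tau|_n:=\tau_0\cdots\tau_{n-1}$. Finite primitivity provides $q\ge1$ and a finite set $\Lambda\subset E_A^q$ such that for any $e,e'\in E$ some $\gamma\in\Lambda$ makes $e\gamma e'$ admissible. Fix one such $\gamma$ for each pair $(e,e')$. For admissible words $u$ ending in $e$ and $w$ beginning with $e'$, put
\[
u*w:=u\gamma w.
\]
If the lengths of $u$ and $w$ are given, then $u*w$ determines both words.

In this section $\zeta:E_A^\infty\times\Omega\to\R$ is any function that is continuous in $\tau$, measurable in $\omega$, and satisfies the following conditions for all $\omega$ in a $\theta$-invariant set $\Omega_0$ of full measure. Here $S_n\zeta(\tau,\omega):=\sum_{j<n}\zeta(\sigma^j\tau,\theta^j\omega)$, and $B$, $c$ and $c_e$ $(e\in E)$ are positive constants.
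\begin{itemize}
\item[(H1)] $|S_n\zeta(\tau,\omega)-S_n\zeta(\tilde\tau,\omega)|\le B$ whenever $\tau|_n=\tilde\tau|_n$.
\item[(H2)] $c\le-\zeta(\tau,\omega)\le c_{\tau_0}$ for all $\tau$.
\end{itemize}

\begin{definition}\label{def:p}
The potential $s\zeta$ is summable, and we write $s\in\Fin$, if
\[
\int\log M_s\,d\PP<\infty,\quad\text{where}\quad
M_s(\omega):=\sup_{\tau\in E_A^\infty}\sum_{e:\,A_{e,\tau_0}=1}\exp(s\zeta(e\tau,\omega)).
\]
For $s\in\Fin$ and $e\in E$, the relative topological pressure $p(s)$ is the almost sure limit of $\frac1n\log Z^{\mathrm{per}}_{n,e}(s)$, where
\[
Z^{\mathrm{per}}_{n,e}(s):=\sum_{\substack{w\in E_A^n\\ w_0=e,\ A_{w_{n-1},e}=1}}\exp\Big(\sup_{\tau\in[w]}sS_n\zeta(\tau,\omega)\Big).
\]
For $s\notin\Fin$ we put $p(s):=\infty$.
\end{definition}

These are the definitions used in \cite{A}. The existence of the limit is reproved below. Since $\zeta<0$, the set $\Fin$ is a half-line unless it is empty, and we assume that it is not empty.

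For $\omega\in\Omega_0$, which we omit from the notation, and $0\le m<n$, define
\[
a_m(w):=-\sup_{\tau\in[w]}S_{|w|}\zeta(\tau,\theta^m\omega),\qquad
Z_{m,n}(s):=\sum_{w\in E_A^{n-m}}e^{-sa_m(w)}.
\]
By (H2), $a_m(w)\ge c|w|$. Put $C:=2B+\max_{\gamma\in\Lambda}\sum_jc_{\gamma_j}$. Splitting Birkhoff sums and using (H1) and (H2), we get
\begin{equation}\label{eq:add}
\begin{aligned}
0&\le a_m(uw)-a_m(u)-a_{m+|u|}(w)\le C&&\text{if $uw$ is admissible},\\
0&\le a_m(u*w)-a_m(u)-a_{m+|u|+q}(w)\le C&&\text{for all admissible $u,w$}.
\end{aligned}
\end{equation}
Summing over words gives, for $0<m<n$ and $q<m<n$ respectively,
\begin{equation}\label{eq:mult}
Z_{0,n}(s)\le e^{|s|C}Z_{0,m}(s)Z_{m,n}(s),\qquad
Z_{0,m-q}(s)Z_{m,n}(s)\le e^{|s|C}Z_{0,n}(s).
\end{equation}
Every letter can be followed by some word of $\Lambda$. Hence (H1) yields $e^{-|s|B}M_s\le Z_{0,1}(s)\le\#\Lambda\,e^{|s|B}M_s$, and so
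\begin{equation}\label{eq:fin}
s\in\Fin\iff\int\log Z_{0,1}(s)\,d\PP<\infty.
\end{equation}

\subsection{The relative topological pressure on time intervals}

We use Kingman's theorem \cite{K} in the following form. If $f_n$ are integrable and $f_{m+n}\le f_m+f_n\circ\theta^m$, then $f_n/n$ converges almost surely to the constant $\lim_n\frac1n\int f_n\,d\PP\in[-\infty,\infty)$.

\begin{prop}\label{prop:window}
The function $p$ is well defined, finite and convex on $\Fin$, and $p'(+\infty)\le-c$. There is a set $\Ly\subset\Omega_0$ of full measure such that, for all $\omega\in\Ly$ and all $s>s_\infty$,
\begin{equation}\label{eq:window}
\log Z_{m,n}(s)=(n-m)p(s)+o(n)\qquad(n\to\infty),
\end{equation}
both for $m=0$ and uniformly in $q<m<n$. Moreover, if $s_\infty>-\infty$ and $p(s_\infty)=\infty$, then $p'(s_\infty)=-\infty$.
\end{prop}

\begin{proof}
Fix $s\in\Fin$. The functions $f_n:=\log Z_{0,n}(s)+|s|C$ are subadditive by \eqref{eq:mult}, and each is bounded below by (H2). They are therefore integrable by \eqref{eq:fin}. Kingman's theorem gives
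\begin{equation}\label{eq:king}
\frac1n\log Z_{0,n}(s)\to P(s):=\lim_{n\to\infty}\frac1n\int\log Z_{0,n}(s)\,d\PP\quad\text{almost surely}.
\end{equation}
Take logarithms in the second inequality of \eqref{eq:mult} with $m=n-1$, integrate, and iterate in steps of $q+1$. This gives
\begin{equation}\label{eq:low}
(q+1)P(s)\ge\int\log Z_{0,1}(s)\,d\PP-|s|C,
\end{equation}
so $P(s)$ is finite. For $q<m<n$, \eqref{eq:mult} reads
\[
\log\frac{Z_{0,n}(s)}{Z_{0,m}(s)}-|s|C\le\log Z_{m,n}(s)\le\log\frac{Z_{0,n}(s)}{Z_{0,m-q}(s)}+|s|C.
\]
Suppose that all $Z_{0,j}(s)$ are finite at $\omega$ and that \eqref{eq:king} holds there. Then we have $\max_{1\le j\le n}|\log Z_{0,j}(s)-jP(s)|=o(n)$, and \eqref{eq:window} follows with $P$ in place of $p$.

To identify $P$, note that $Z^{\mathrm{per}}_{n,e}(s)\le e^{|s|B}Z_{0,n}(s)$. Conversely, for each $w\in E_A^{n-2q-1}$, deleting the last letter of $e*w*e$ gives a word counted by $Z^{\mathrm{per}}_{n,e}(s)$. By (H1) and (H2), $Z^{\mathrm{per}}_{n,e}(s)$ is thus at least a positive constant times $Z_{q+1,n-q}(s)$. Hence the limit in Definition \ref{def:p} exists and $p(s)=P(s)$.

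H\"older's inequality shows that $p$ is convex, so it is continuous on $(s_\infty,\infty)$. From $a_0(w)\ge c|w|$ we get $p(s+t)\le p(s)-ct$ for $t>0$, so $p'(+\infty)\le-c$.

Let $\Ly$ be the set of $\omega\in\Omega_0$ at which, for every rational $s>s_\infty$, all $Z_{0,j}(s)$ are finite and \eqref{eq:king} holds. Since $Z_{0,j}$ is decreasing in $s$ and $p$ is continuous, both properties extend to every real $s>s_\infty$. This proves \eqref{eq:window}.

Finally, let $s_\infty>-\infty$ and $p(s_\infty)=\infty$, so that $s_\infty\notin\Fin$. By \eqref{eq:fin} and monotone convergence, the right side of \eqref{eq:low} tends to $\infty$ as $s\downarrow s_\infty$. So does $p(s)$, and therefore $p'(s_\infty)=-\infty$.
\end{proof}

\subsection{Counting words with a prescribed average}

Fix $\omega\in\Ly$. For $\beta\in\R$ and $\eps>0$, let
\[
G_{m,n}(\beta,\eps):=\{w\in E_A^{n-m}:|a_m(w)-(n-m)\beta|\le\eps n\}.
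\]
For $m=0$ or $m>q$ this set is finite, because $Z_{m,n}(s)<\infty$ for $s>s_\infty$. The tolerance is $\eps n$, not $\eps(n-m)$, to match the error in \eqref{eq:window}.

\begin{definition}
A pair $(\beta,h)\in\R^2$ is \emph{attainable} if, for every $\eps>0$ and all sufficiently large $n$,
\begin{equation}\label{eq:att}
\#G_{m,n}(\beta,\eps)\ge e^{(n-m)h-\eps n}\quad\text{for all $m$ with $q<m<n$}.
\end{equation}
\end{definition}

Inequality \eqref{eq:att} forces $G_{m,n}(\beta,\eps)\neq\emptyset$, and it remains true when $\eps$ is increased.

\begin{lemma}\label{lem:diff}
If $p$ is differentiable at $s>s_\infty$ and $\beta=-p'(s)$, then $(\beta,p(s)+s\beta)$ is attainable.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $0<\delta<s-s_\infty$ with $p(s\pm\delta)\le p(s)\mp\delta\beta+\delta\eps/2$. Write $\ell:=n-m$ and $G:=G_{m,n}(\beta,\eps)$. If $w\in E_A^\ell\setminus G$, then $\pm(\ell\beta-a_m(w))>\eps n$ for one of the two signs. So \eqref{eq:window} gives, uniformly in $q<m<n$,
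\[
\sum_{w\notin G}e^{-sa_m(w)}\le e^{-\delta\eps n}\sum_\pm e^{\pm\delta\ell\beta}Z_{m,n}(s\pm\delta)\le e^{\ell p(s)-\delta\eps n/2+o(n)}.
\]
For large $n$, the words of $G$ therefore contribute at least half of $Z_{m,n}(s)=e^{\ell p(s)+o(n)}$. Each contributes at most $e^{-s\ell\beta+|s|\eps n}$. Hence, for large $n$,
\[
\#G\ge e^{\ell(p(s)+s\beta)-(|s|+1)\eps n}.
\]
This implies \eqref{eq:att} with $(|s|+1)\eps$ in place of $\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:convex}
The set of attainable pairs is closed and convex.
\end{lemma}

\begin{proof}
If $|\beta-\beta'|\le\eps$ and $|h-h'|\le\eps$, then \eqref{eq:att} for $(\beta',h',\eps)$ implies \eqref{eq:att} for $(\beta,h,2\eps)$. Thus the set is closed. It remains to show that the midpoint $(\beta,h)$ of two attainable pairs $(\beta_1,h_1)$ and $(\beta_2,h_2)$ is attainable.

Let $\eps>0$, let $n$ be large, and let $q<m<n$. If $n-m\le2q$, then $G_{m,n}(\beta,3\eps)$ contains the non-empty set $G_{m,n}(\beta_1,\eps)$, while $e^{(n-m)h-3\eps n}\le1$. Otherwise put $l:=\lfloor(m+n)/2\rfloor\ge n/2$ and consider the words
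\[
u*w,\qquad u\in G_{m,l}(\beta_1,\eps),\quad w\in G_{l+q,n}(\beta_2,\eps).
\]
The lengths of $u$ and $w$ are within $q+1$ of $(n-m)/2$. By \eqref{eq:add} these words lie in $G_{m,n}(\beta,3\eps)$, and by \eqref{eq:att} there are at least $e^{(n-m)h-3\eps n}$ of them. In both cases \eqref{eq:att} holds for $(\beta,h,3\eps)$.
\end{proof}

\begin{prop}\label{prop:att}
If $\beta\in(-p'(+\infty),-p'(s_\infty))$, then $p^*(\beta)=p(s_0)+\beta s_0$ for some $s_0>s_\infty$, and $(\beta,p^*(\beta))$ is attainable.
\end{prop}

\begin{proof}
The convex function $p(s)+\beta s$ has negative slope near $s_\infty$ and positive slope near $+\infty$. So it has a minimum at some $s_0>s_\infty$, where $p'_-(s_0)\le-\beta\le p'_+(s_0)$. A convex function is differentiable off a countable set, and $p'(s)\to p'_\pm(s_0)$ as $s$ tends to $s_0$ from the right, respectively the left, through points of differentiability \cite[Theorems 24.1 and 25.3]{R}. By Lemma \ref{lem:diff} and closedness, $(b,p(s_0)+s_0b)$ is attainable for $b=-p'_+(s_0)$ and for $b=-p'_-(s_0)$. By convexity it is attainable for $b=\beta$.
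\end{proof}

\section{Random conformal graph directed Markov systems}\label{sec:geom}

\begin{definition}[\cite{RU,A}]\label{def:R}
An RCGDMS consists of non-empty compact sets $X_v\subset\R^d$ $(v\in V)$ and injective maps $\phi_{e,\omega}:X_{t(e)}\to X_{i(e)}$ with a common Lipschitz constant $\kappa<1$, subject to the following conditions.
\begin{itemize}
\item[(C1)] Each $X_v$ is connected and equals the closure of its interior.
\item[(C2)] Almost surely, the sets $\phi_{e,\omega}(\Int X_{t(e)})$, $e\in E$, are pairwise disjoint.
\item[(C3)] There are bounded connected open sets $W_v\supset X_v$ such that each $\phi_{e,\omega}$ extends to a $C^1$ conformal diffeomorphism of $W_{t(e)}$ onto its image, and $\omega\mapsto\phi_{e,\omega}(x)$ is measurable for each $x\in W_{t(e)}$.
\item[(C4)] The sets $X_v$ satisfy a cone condition, which we shall not use.
\item[(C5)] There are $L\ge1$ and $\alpha\in(0,1)$ such that, almost surely, for all $e\in E$ and $x,y\in W_{t(e)}$,
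\[
\big||\phi'_{e,\omega}(y)|-|\phi'_{e,\omega}(x)|\big|\le L|\phi'_{e,\omega}(x)|\,|x-y|^\alpha.
\]
\end{itemize}
The system is \emph{normal} if for each $e$ there is $m_e>0$ such that, almost surely, $|\phi'_{e,\omega}|>m_e$ on $X_{t(e)}$. It satisfies \emph{RBSC} if, for each finite $F\subset E$, the distance from $\phi_{e,\omega}(X_{t(e)})$ to $\partial X_{i(e)}$ is bounded away from zero over $e\in F$ and $\omega\in\Omega$.
\end{definition}

From now on $\Phi$ is a normal RCGDMS satisfying RBSC. Let $\Omega_0$ be a $\theta$-invariant set of full measure on which all the almost sure conditions above hold. For $\omega\in\Omega_0$ and $w\in E_A^n$, put $t(w):=t(w_{n-1})$ and
\[
\phi_w:=\phi_{w_0,\omega}\circ\cdots\circ\phi_{w_{n-1},\theta^{n-1}\omega},\qquad
X_w:=\phi_w(X_{t(w)}),\qquad U_w:=\phi_w(\Int X_{t(w)}).
\]
The coding map is defined by $\{\pi_\omega(\tau)\}=\bigcap_nX_{\tau|_n}$, and the geometric potential is
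\[
\zeta(\tau,\omega):=\log|\phi'_{\tau_0,\omega}(\pi_{\theta\omega}(\sigma\tau))|.
\]
Both are continuous in $\tau$ and measurable in $\omega$.

\begin{lemma}\label{lem:dist}
There is $K\ge1$ such that, for all $\omega\in\Omega_0$, all admissible $w$ and all $x,y\in X_{t(w)}$,
\[
|\phi_w'(y)|\le K|\phi'_w(x)|,\qquad|\phi_w(x)-\phi_w(y)|\le K|\phi'_w(x)|\,|x-y|.
\]
\end{lemma}

\begin{proof}
For a single map $\phi=\phi_{e,\omega}$, we claim that both inequalities hold with $1+L'|x-y|^\alpha$ in place of $K$, for a constant $L'$. The first is (C5). For the second, let $\rho:=\min_v\dist(X_v,\R^d\setminus W_v)>0$. If $|x-y|<\rho$, integrate (C5) along the segment from $x$ to $y$. If $|x-y|\ge\rho$, join $x$ to $y$ in $W_{t(e)}$ by a path of uniformly bounded length. This is possible because $X_{t(e)}$ is a compact subset of a connected open set. Then (C5) bounds $|\phi(x)-\phi(y)|$ by a constant times $|\phi'(x)|$, which proves the claim since $|x-y|\ge\rho$.

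After $j$ of the maps composing $\phi_w$ have been applied, the images of $x$ and $y$ are at most $\kappa^j\Delta$ apart, where $\Delta:=\max_v\diam X_v$. Multiplying the one-step estimates proves the lemma with $K:=\prod_{j\ge0}(1+L'(\kappa^j\Delta)^\alpha)$.
\end{proof}

By the chain rule, $S_n\zeta(\tau,\omega)=\log|\phi'_{\tau|_n}(\pi_{\theta^n\omega}(\sigma^n\tau))|$. So Lemma \ref{lem:dist} gives (H1). The Lipschitz bound and (C1) give $|\phi'_{e,\omega}|\le\kappa$ on $X_{t(e)}$, which together with normality is (H2). Lemma \ref{lem:dist} and the change of variables formula also provide a constant $D$ such that
\begin{equation}\label{eq:size}
\diam X_w\le De^{-a_0(w)},\qquad\Leb(U_w)\ge D^{-1}e^{-d\,a_0(w)}.
\end{equation}
The maps are injective and send interiors into interiors. Thus (C2), applied at the first place where two words differ, shows that
\begin{equation}\label{eq:disj}
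\text{the sets $U_w\subset X_w$, $w\in E_A^n$, are pairwise disjoint.}
\end{equation}
In particular $Z_{0,1}(d)\le D\Leb(\bigcup_vX_v)$, so $d\in\Fin$ by \eqref{eq:fin}. All of Section \ref{sec:shift} therefore applies.

RBSC implies $\phi_{e,\omega}(X_{t(e)})\subset\Int X_{i(e)}$. Hence $\pi_\omega(\tau)$ lies in the open set $U_{\tau_0}$, which misses $X_e=\overline{U_e}$ for every $e\ne\tau_0$. So the rule $T_\omega:=\phi_{e,\omega}^{-1}$ on $J_\omega\cap X_e$ is unambiguous, and $\log|(T^n_\omega)'(\pi_\omega(\tau))|=-S_n\zeta(\tau,\omega)$. By (H1),
\begin{equation}\label{eq:level}
L_\omega(\beta)=\pi_\omega\big(\{\tau\in E_A^\infty:a_0(\tau|_n)/n\to\beta\}\big).
\end{equation}

\section{Multifractal analysis of the Lyapunov exponent}\label{sec:mf}

Throughout this section, $\omega$ is a fixed element of the set $\Ly$ of Proposition \ref{prop:window}. We use the mass distribution principle \cite[Chapter 4]{Fal}: if a set carries a Borel probability measure $\mu$ with $\mu(B(x,r))\le r^t$ for all $x$ and all sufficiently small $r$, then its Hausdorff dimension is at least $t$.

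\begin{prop}\label{prop:lower}
If $(\beta,h)$ is attainable and $\beta>0$, then $L_\omega(\beta)\ne\emptyset$ and $\dim_HL_\omega(\beta)\ge h/\beta$.
\end{prop}

\begin{proof}
Choose $t_0\ge1$ and a non-increasing sequence $\eps_n\to0$, with $\eps_n\ge1/n$, such that \eqref{eq:att} holds with $\eps=\eps_n$ for all $n\ge t_0$. Define recursively
\[
\ell_k:=\big\lceil t_k\sqrt{\eps_{t_k}}\,\big\rceil,\qquad t_{k+1}:=t_k+q+\ell_k.
\]
Then $\ell_k\ge\sqrt{t_k}\to\infty$, $t_{k+1}/t_k\to1$, and $\eps_{t_{k+1}}t_{k+1}=o(\ell_k)$. The finite non-empty sets $H_k:=G_{t_k+q,\,t_{k+1}}(\beta,\eps_{t_{k+1}})\subset E_A^{\ell_k}$ therefore satisfy
\[
\log\#H_k\ge\ell_kh-o(\ell_k),\qquad\max_{w\in H_k}|a_{t_k+q}(w)-\ell_k\beta|=o(\ell_k).
\]
Fix $u\in E_A^{t_0}$ and let
\[
\mathcal W_k:=\{u*w^{(0)}*\cdots*w^{(k-1)}:w^{(j)}\in H_j\}\subset E_A^{t_k}.
\]
Since $\ell_k\to\infty$, we have $k=o(t_k)$ and $\sum_{j<k}\ell_j=t_k-o(t_k)$. Summing over the blocks and using \eqref{eq:add} gives
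\begin{equation}\label{eq:moran}
\log\#\mathcal W_k\ge t_kh-o(t_k),\qquad\max_{w\in\mathcal W_k}|a_0(w)-t_k\beta|=o(t_k).
\end{equation}

Let $\tau=u*w^{(0)}*w^{(1)}*\cdots$ with $w^{(j)}\in H_j$. The sequence $a_0(\tau|_n)$ is increasing and $t_{k+1}/t_k\to1$, so \eqref{eq:moran} gives $a_0(\tau|_n)/n\to\beta$. By \eqref{eq:level}, $(w^{(j)})_j\mapsto\pi_\omega(\tau)$ is a continuous map from $\prod_jH_j$ into $L_\omega(\beta)$. In particular $L_\omega(\beta)\neq\emptyset$. Let $\mu$ be the image under this map of the product of the uniform measures on the sets $H_j$.

Consider a small ball $B(x,r)$, and choose $k$ with $e^{-\beta t_{k+1}}\le r<e^{-\beta t_k}$. By \eqref{eq:size} and \eqref{eq:moran}, the sets $X_w$, $w\in\mathcal W_k$, that meet this ball lie in a concentric ball of radius $e^{-\beta t_k+o(t_k)}$. By \eqref{eq:size}, \eqref{eq:disj} and \eqref{eq:moran}, they contain disjoint sets of volume at least $e^{-d\beta t_k-o(t_k)}$. So there are at most $e^{o(t_k)}$ of them. Each $w\in\mathcal W_k$ occurs as the prefix of $\tau$ with probability $1/\#\mathcal W_k$, and $\log r=-\beta t_k+o(t_k)$. Hence, uniformly in $x$,
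\[
\mu(B(x,r))\le\frac{e^{o(t_k)}}{\#\mathcal W_k}\le r^{h/\beta-o(1)}\qquad(r\to0).
\]
The mass distribution principle completes the proof.
\end{proof}

\begin{prop}\label{prop:upper}
If $L_\omega(\beta)\ne\emptyset$, then $\beta>0$ and, for every $s>s_\infty$,
\[
0\le\dim_HL_\omega(\beta)\le\frac{p(s)+\beta s}{\beta}.
\]
\end{prop}

\begin{proof}
Since $a_0(w)\ge c|w|$, we have $\beta\ge c$. Let $0<\eps<\beta$, and put $G_n:=G_{0,n}(\beta,\eps)$ and $g:=p(s)+\beta s+|s|\eps$. By \eqref{eq:window},
\[
\#G_n\le e^{n(\beta s+|s|\eps)}Z_{0,n}(s)=e^{ng+o(n)}.
\]
By \eqref{eq:level}, each point of $L_\omega(\beta)$ belongs to $\bigcup_{w\in G_n}X_w$ for all large $n$. In particular $G_n\ne\emptyset$ for large $n$, so $g\ge0$. By \eqref{eq:size}, $\diam X_w\le De^{-n(\beta-\eps)}$ for $w\in G_n$. Thus
\[
\sum_n\sum_{w\in G_n}(\diam X_w)^t<\infty\quad\text{whenever }t>g/(\beta-\eps).
\]
Every tail of this family covers $L_\omega(\beta)$, so $\dim_HL_\omega(\beta)\le g/(\beta-\eps)$. Now let $\eps\to0$.
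\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We have $\beta>-p'(+\infty)\ge c>0$. Propositions \ref{prop:att} and \ref{prop:lower} show that $L_\omega(\beta)$ is non-empty and has dimension at least $p^*(\beta)/\beta$. Proposition \ref{prop:upper} with $s=s_0$ gives the reverse inequality.

(2) If $\beta<-p'(+\infty)$, then $p(s)+\beta s\to-\infty$ as $s\to\infty$. If $\beta>-p'(s_\infty)$, then cofinite regularity and Proposition \ref{prop:window} force $s_\infty=-\infty$, and $p(s)+\beta s\to-\infty$ as $s\to-\infty$. In either case $L_\omega(\beta)=\emptyset$ by Proposition \ref{prop:upper}.
\end{proof}

\begin{rem}
The formula in (1) also holds at the endpoint $\beta=-p'(+\infty)$, which \cite[Theorem 1.1]{A} does not cover. Let $s\to\infty$ through positive points of differentiability, so that $\beta_s:=-p'(s)$ decreases to $\beta$. By Lemma \ref{lem:diff} and Propositions \ref{prop:lower} and \ref{prop:upper}, $p(t)+\beta_st\ge0$ for all $t>s_\infty$. Hence $p^*(\beta)\ge0$ is finite. Since $p(s)+s\beta_s\ge p^*(\beta)$, the pairs $(\beta_s,p^*(\beta))$ are attainable, and so is their limit $(\beta,p^*(\beta))$. Propositions \ref{prop:lower} and \ref{prop:upper} now give $L_\omega(\beta)\neq\emptyset$ and $\dim_HL_\omega(\beta)=p^*(\beta)/\beta$.
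\end{rem}

\end{document}
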